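\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ci}{\mathsf{c}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{SHARP BOUNDS FOR FLOER TRAJECTORIES OF NON-COMPACT HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^\infty$ bounds for Rabinowitz Floer trajectories of non-compact energy hypersurfaces in geometrically bounded exact symplectic manifolds, using only first derivatives of the Hamiltonian. The bounds hold below an explicit action threshold, which is optimal in $\R^{2n}$ and infinite for the admissible Hamiltonians of Pasquotto and Wi\'sniewska. In particular their hypothesis on periodic orbits is redundant, and every admissible Hamiltonian is tentacular. For a fixed Hamiltonian their bound on third derivatives can be replaced by $|\nabla H|=o(|x|^2)$, but not by $O(|x|^2)$. We also obtain bounds for almost every quadratic Hamiltonian.
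\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact hypersurface of contact type in $\R^{2n}$ always carries a closed characteristic. A non-compact one need not, and existence results such as \cite{BPV} require geometric and topological assumptions. A natural tool for this problem is Rabinowitz Floer homology, which Cieliebak and Frauenfelder \cite{CF} constructed for compact hypersurfaces. For $\Sigma=H^{-1}(0)$ in an exact symplectic manifold $(M,\omega=d\lambda)$, it is the Floer homology of the functional
\[
\A^H(v,\eta)=\int_{S^1}v^*\lambda-\eta\int_{S^1}H(v)\,dt,\qquad (v,\eta)\in C^\infty(S^1,M)\times\R,\quad S^1=\R/\mathbb Z.
\]
The critical points are the constant loops in $\Sigma$, with $\eta=0$, and the closed orbits on $\Sigma$ of period $\eta\ne0$. If $\Sigma$ is non-compact, the first obstacle to the construction is that gradient flow lines may escape to infinity along $\Sigma$.

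Pasquotto and Wi\'sniewska \cite[Theorem 1]{PW} excluded this in $\R^{2n}$ under four hypotheses, recalled in Section \ref{ssec:cond}. They are a coercivity condition (H1), a bound (H2) on third derivatives, a uniform contact condition (H3), and compactness (PO) of the set of closed orbits in each action window. These bounds underlie the construction of the homology in \cite{PVW}, where a further convexity axiom confines the closed orbits. The homology was computed in \cite{FMW} for certain hyperboloids whose elliptic part is positive definite. Bounds for chords of particular magnetic Hamiltonians on $T^*\R^2$ were obtained in \cite{CFMW,Wi}. As far as we know, all existing bounds for Rabinowitz Floer trajectories of non-compact hypersurfaces concern Hamiltonians of quadratic type on a linear space.

This paper determines how much of (H1), (H2) and (PO) is needed. Let $\kappa$ be the lower limit at infinity of the component of a Liouville vector field normal to $\Sigma$. Our main result, Theorem \ref{thm:main}, gives bounds on any geometrically bounded exact symplectic manifold, below an action threshold determined by $\kappa$. In $\R^{2n}$ the threshold is
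\[
4\pi\kappa^2 .
\]
Neither (PO) nor any bound on second derivatives is assumed, and the almost complex structures only have to be bounded. Under the hypotheses of \cite{PW} one has $\kappa=\infty$. Together with the action estimate of Theorem \ref{thm:homotopy}, this gives the theorem of \cite{PW} without (PO) and with a first order condition in place of (H2); see Corollary \ref{cor:adm}. Theorem \ref{thm:quad} treats non-resonant quadratic Hamiltonians, whose elliptic part may be indefinite. Theorem \ref{thm:sharp} shows that the threshold $4\pi\kappa^2$ and the growth condition $|\nabla H|=o(|x|^2)$ are both optimal.

In \cite{PW} the trajectories are projected to $\Sigma$ in a tubular neighborhood, following an idea credited there to Abbondandolo. They are then bounded pointwise with Aleksandrov's maximum principle, as in \cite{AS}. Both steps need higher derivatives of $H$. We replace the first step by a gradient inequality at infinity,
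\[
\|u\|\,\|\nabla\A^H(u)\|\ge\delta\,|\A^H(u)|^{1/2},
\]
which combines the inequality of \L ojasiewicz \cite{Lo} with the weight of Cerami \cite{Ce}. We derive it from the isoperimetric inequality, in the spirit of the lower bound of Croke and Weinstein \cite{CW} for the action of closed characteristics. We replace the second step by Morrey's Dirichlet growth argument \cite{Mo}. The treatment of homotopies follows the scheme of \cite{CF}. For Hamiltonian Floer theory without a Lagrange multiplier, $C^0$ bounds based on bounded geometry and a Palais--Smale condition are due to Groman \cite{Gr}.

One restriction of \cite{PW} remains. To bound the action along a continuation trajectory by its asymptotic values, we need the homotopy of Hamiltonians to be small and $|\nabla H|$ to grow at most linearly. We do not know whether smallness can be dropped when all the intermediate zero levels are of contact type. We prove a priori bounds only, and refer to \cite{PVW} for the passage from bounds to homology.

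\section{The setting}

\subsection{Moduli spaces of Floer trajectories}
Let $(M,\omega=d\lambda)$ be a connected exact symplectic manifold. Fix a compatible almost complex structure $\JJ$ whose metric $\omega(\cdot,\JJ\cdot)$ is complete. All norms and lengths refer to this metric. We assume that there are $\ci>0$ and $\ell_0\in(0,\infty]$ such that
\begin{equation}\label{eq:iso}
\Big|\int_\gamma\lambda\Big|\le \ci\,\ell(\gamma)^2\qquad\text{for every loop $\gamma$ of length $\ell(\gamma)<\ell_0$.}
\end{equation}
This holds if $M$ is geometrically bounded, that is, if the injectivity radius is bounded below and the sectional curvature above: fill a short loop by a geodesic cone. Completed Liouville domains are examples. On $\R^{2n}$ we take the standard $\JJ$. There Wirtinger's inequality gives \eqref{eq:iso} with $\ci=\frac1{4\pi}$ and $\ell_0=\infty$.

Fix $x_0\in M$, the origin in the case of $\R^{2n}$, and put $\jb{x}=1+\operatorname{dist}(x,x_0)$. As in \cite{PW}, the Hamiltonian vector field is defined by $dH=\omega(\cdot,X^H)$. For $u=(v,\eta)$ set
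\[
\xi=\partial_tv-\eta X^H(v),\qquad
G(u)^2=\|\xi\|_{L^2}^2+\Big(\int H(v)\,dt\Big)^2,\qquad
R(u)^2=\|\jb{v}\|_{L^2}^2+\eta^2 .
\]
Thus $G$ is the norm of the gradient of $\A^H$, and $R\ge1$ measures the size of $u$.

A \emph{homotopy} $\Gamma=\{(H_s,J_s)\}_{s\in\R}$ consists of smooth families of Hamiltonians $H_s$ and compatible almost complex structures $J_{s,t}(\cdot,\eta)$. We require $H_s=H_0$ for $s\le0$, $H_s=H_1$ for $s\ge1$, and $j:=\|J\|_{L^\infty}<\infty$. Then $j\geq 1$ and $j^{-1}|w|^2\le\omega(w,Jw)\le j|w|^2$.

\begin{define}
A \textbf{Floer trajectory} of $\Gamma$ is a smooth solution $u=(v(s,t),\eta(s))$, $s\in\R$, of
\begin{equation}\label{eq:floer}
\partial_sv=-J_{s,t}(v,\eta)\big(\partial_tv-\eta X^{H_s}(v)\big),\qquad \partial_s\eta=-\int H_s(v)\,dt .
\end{equation}
Let $a,b\in\R$ and let $N\subseteq H_0^{-1}(0)$ be compact. We denote by $\M^\Gamma(a,b,N)$ the set of Floer trajectories that converge in $W^{1,2}\times\R$, as $s\to\pm\infty$, to critical points $u_\pm$ such that
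\[
\A^{H_0}(u_-)\ge a,\qquad \A^{H_1}(u_+)\le b,\qquad \text{and}\quad \A^{H_0}(u_-)\neq0\ \text{ or }\ u_-\in N\times\{0\}.
\]
A set of trajectories or of critical points is \textbf{bounded} if all their images lie in one compact subset of $M\times\R$.
\end{define}

The set $\M^\Gamma(a,b,N)$ contains all the moduli spaces considered in \cite[Theorem 1]{PW} for the given $a,b,N$.

Along a Floer trajectory put $e(s)=\int\omega(\partial_sv,J\partial_sv)\,dt+(\partial_s\eta)^2$, and write $\|\partial_su\|$ for the $L^2\times\R$ norm. Since $\xi=J\partial_sv$, we have
\begin{equation}\label{eq:energy}
\frac{d}{ds}\A^{H_s}(u)=e-\eta\int\partial_sH_s(v)\,dt,\qquad \|\partial_su\|^2\le je,\qquad G(u)^2\le je .
\end{equation}
The function $R(u(s))$ is locally Lipschitz, with $|\frac d{ds}R|\le\|\partial_su\|$ almost everywhere.

\subsection{Conditions on the Hamiltonians}\label{ssec:cond}
We call a vector field $Y$ on an open set $V\subseteq M$ a \emph{moderate Liouville field} if $\iota_Y\omega-\lambda$ is exact on $V$ and $|Y|\le c\jb{x}$ for some constant $c$. We consider the following properties of $H$, and use one constant $c\geq1$ for all of them.
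\begin{description}
\item[(C)] There are $\nu>0$ and a moderate Liouville field $Y$ on $U=\{|H|<\nu\}$ with $dH(Y)\ge\nu$ on $U$.
\item[(G1)] $|dH|\le c\jb{x}$.
\item[(G2)] $|dH|\le c\jb{x}^2$, and there is a moderate Liouville field $Z$ on $M$ with $\liminf_{x\to\infty}dH(Z)>0$.
\item[(A)] There is a moderate Liouville field $Z$ on $M$ with $|dH|^2\le c\,(c+dH(Z))$.
\end{description}
Condition (A) implies (G1), with a larger constant. If $H$ satisfies (C) and one of (G1), (G2), we set
\[
\kappa=\liminf_{x\to\infty,\ H(x)\to0}\frac{dH(Y)}{|dH|}\quad\text{under (G1)},\qquad
\kappa=\liminf_{x\to\infty}\frac{dH(Z)}{|dH|}\quad\text{under (G2)},
\]
with $\inf\emptyset=\infty$. If both conditions hold, either value may be used. The \textbf{threshold} of $H$ is
\[
\fa_\infty(H)=\min\{\kappa^2/\ci,\ \kappa\ell_0\},
\]
understood to be $0$ if $\kappa=0$. In $\R^{2n}$ it equals $4\pi\kappa^2$.

For comparison, here are the hypotheses of \cite{PW} on $\R^{2n}$.
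\begin{description}
\item[(H1)] There is a moderate Liouville field $X^\dagger$ on $\R^{2n}$ with $dH(X^\dagger)\ge c_2|x|^2-c_3$, where $c_2>0$.
\item[(H2)] $|x|\,|D^3H|$ and $|D^2H|$ are bounded.
\item[(H3)] Condition (C) holds.
\item[(PO)] For every $m$, the critical points with $0<|\A^H|\le m$ lie over a compact set.
\end{description}
There $H$ is called \emph{admissible} if (H1)--(H3) hold. It is called \emph{tentacular} if, in addition, (PO) holds uniformly for small compactly supported perturbations.

We have made two points explicit. First, the exactness of $\iota_Y\omega-\lambda$ in (H3) is used in \cite{PW} to compute the action from $Y$. It is automatic when $Y$ is globally defined, as in \cite{PVW}. Second, the bound on $D^2H$ is used throughout \cite{PW}, where it is stated as a consequence of the bound on $D^3H$. The latter by itself gives only $|\nabla H|=O(|x|\log|x|)$, which is still covered by Corollary \ref{cor:adm}(a).

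Three elementary estimates will be used repeatedly. Since $\partial_tH(v)=dH(\xi)$ and $|X^H|=|dH|$,
\begin{align}
\max_t|H(v)|&\le G\,\big(1+\|dH(v)\|_{L^2}\big),\label{eq:osc}\\
\max_t\jb{v}-\min_t\jb{v}\le\ell(v)&\le G+|\eta|\,\|dH(v)\|_{L^1}.\label{eq:len}
\end{align}
If $v$ lies in the domain of a moderate Liouville field $Y$, then
\begin{equation}\label{eq:id}
\A^H(u)=\int\omega(Y,\xi)\,dt+\eta\int\big(dH(Y)-H\big)(v)\,dt,
\end{equation}
and therefore
\begin{equation}\label{eq:liou}
\Big|\A^H(u)-\eta\int dH(Y)\,dt\Big|\le G\,\big(c\|\jb{v}\|_{L^2}+|\eta|\big)\le(c+1)RG .
\end{equation}
In particular, under (C) the critical points of action zero are exactly the constant loops in $\Sigma\times\{0\}$.

\subsection{Main theorems and outline of the proof}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a homotopy with $\sup|\partial_sH_s|<\infty$ and $|dH_s|\le c\jb{x}^2$ for all $s$. Suppose that each of $H_0,H_1$ satisfies \textup{(C)} and one of \textup{(G1)}, \textup{(G2)}. Let $0<\fa<\min\{\fa_\infty(H_0),\fa_\infty(H_1)\}$.
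\begin{enumerate}
\item[(a)] The set of critical points of $\A^{H_i}$ with $0<|\A^{H_i}|\le\fa$ is bounded, for $i=0,1$.
\item[(b)] For every $R_1$, the set of Floer trajectories with $\inf_sR(u(s))\le R_1$ and $|\A^{H_s}(u(s))|\le\fa$ for all $s\notin(0,1)$ is bounded.
\item[(c)] If $H_s$ does not depend on $s$, then $\M^\Gamma(-\fa,\fa,N)$ is bounded for every compact $N$.
\end{enumerate}
The bounds depend on $\Gamma$ only through $H_0$, $H_1$, $c$, $j$ and $\sup|\partial_sH_s|$.
\end{thm}

When $H_s$ varies, the action need not be monotone. We measure the size of a homotopy by
\[
\sigma(\Gamma)=\int_0^1\sup_{x\in M}\,\jb{x}\,|\partial_sH_s(x)|\,ds .
\]

\begin{thm}\label{thm:homotopy}
Let $H_0$ satisfy \textup{(C)} and \textup{(A)}. There is $\sigma_0>0$, depending only on $c$ and $\nu$, such that the following holds for every homotopy starting at $H_0$ with $j\sigma(\Gamma)\le\sigma_0$. Every $u\in\M^\Gamma(a,b,N)$ satisfies
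\begin{equation}\label{eq:window}
a-w\le\A^{H_s}(u(s))\le b+w\quad\text{for all }s,\qquad\text{where } w=\frac{j\sigma(\Gamma)}{\sigma_0}\,(1+|a|+|b|).
\end{equation}
If moreover $\Gamma$ is as in Theorem \ref{thm:main} and $\max\{|a|,|b|\}+w<\min_i\fa_\infty(H_i)$, then $\M^\Gamma(a,b,N)$ is bounded.
\end{thm}

Inequality \eqref{eq:window} implies the Novikov finiteness condition of \cite{PW}. In neither theorem do the intermediate levels $H_s^{-1}(0)$ have to be of contact type.

\begin{cor}\label{cor:adm}
Let $H:\R^{2n}\to\R$ satisfy \textup{(H1)} and \textup{(H3)}.
\begin{enumerate}
\item[(a)] If $|\nabla H|=o(|x|^2)$, then \textup{(PO)} holds uniformly for all $H+h$ with $\|h\|_{C^1}$ small. Moreover $\M^\Gamma(a,b,N)$ is bounded for all $a,b,N$ whenever $H_s\equiv H$. In particular, every admissible Hamiltonian is tentacular.
\item[(b)] If $|\nabla H|=O(|x|)$, then $\M^\Gamma(a,b,N)$ is bounded for all $a,b,N$ whenever $H_0=H$, the functions $H_s-H$ are supported in a fixed compact set $K$, $H_1$ satisfies \textup{(H3)}, and $j\sigma(\Gamma)\le\sigma_0$.
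\end{enumerate}
\end{cor}

Since $\sigma(\Gamma)\le\max_K\jb{x}\cdot\|\partial_sH_s\|_{L^\infty}$, part (b) contains \cite[Theorem 1]{PW}, where $j^{3/2}\|\partial_sH_s\|_{L^\infty}$ is assumed to be small.

We call a quadratic form $Q$ on $\R^{2n}$ \textbf{non-resonant} if the cone $Q^{-1}(0)$ contains no periodic or stationary point of the flow of $X^Q$ other than the origin. Almost every quadratic form is non-resonant (Section \ref{ssec:quad}).

\begin{thm}\label{thm:quad}
Let $Q$ be non-resonant. Theorems \ref{thm:main} and \ref{thm:homotopy} hold for Hamiltonians of the form $H_i=Q-1+h_i$, $h_i\in C_c^\infty(\R^{2n})$, that satisfy \textup{(C)}. Here no upper bound on the action is imposed, \textup{(A)} is not assumed, and $\sigma_0$ depends on $H_0$.

Conversely, let $Q$ be non-degenerate and resonant, and suppose that the imaginary eigenvalues of $X^Q$ are semisimple. Then the critical set of $\A^{Q-1}$ is unbounded at some positive action level.
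\end{thm}

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For every $\fa>1$ there is a Hamiltonian on $\R^4$ with $4\pi\kappa^2=1$ that satisfies \textup{(H2)}, \textup{(H3)}, \textup{(PO)} and \textup{(G1)}, and has the following property. There are two critical points $u_\pm$ with actions in $(0,\fa]$ such that the set of Floer trajectories from $u_-$ to $u_+$, for $J=\JJ$, is unbounded.
\item[(b)] There is a Hamiltonian on $\R^4$ that satisfies \textup{(H1)}, \textup{(H3)} and $|\nabla H|=O(|x|^2)$, and whose critical set is unbounded at the action level $1$.
\end{enumerate}
\end{thm}

Part (a) also shows that (H1) cannot simply be deleted from \cite[Theorem 1]{PW}.

The proofs rest on two inequalities. Section \ref{sec:action} proves a period inequality and uses it to bound the action. Section \ref{sec:grad} proves the gradient inequality. It yields $L^2$ bounds in Section \ref{sec:L2}, which are improved to $L^\infty$ bounds in Section \ref{sec:Linf}. Section \ref{sec:lin} contains the applications in $\R^{2n}$, and Section \ref{sec:sharp} the counterexamples. The appendix constructs suitable Hamiltonians from conditions on the hypersurface alone. Throughout, $C$ denotes constants that do not depend on the loop or trajectory under consideration.

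\section{Bounds on the action}\label{sec:action}

We say that $H$ satisfies the \textbf{period inequality} if there are $\varepsilon_0\in(0,1]$ and $C_0\ge1$ such that
\begin{equation}\label{eq:P}
G(u)\le\varepsilon_0\quad\Longrightarrow\quad|\eta|\le C_0\big(1+|\A^H(u)|+\min_t\jb{v}\big).
\end{equation}
The last term makes this weaker than the corresponding inequalities in \cite{CF,PW}. It will be absorbed by the weight in $\sigma(\Gamma)$.

\begin{lem}\label{lem:P}
Conditions \textup{(C)} and \textup{(A)} imply \eqref{eq:P}, with constants depending only on $c$ and $\nu$.
\end{lem}
\begin{proof}
Let $G\le1$. We may assume $|\eta|\ge1+|\A^H|+\min\jb{v}$. Put $p=\|dH(v)\|_{L^2}$. By \eqref{eq:len},
\[
\|\jb{v}\|_{L^2}\le\min\jb{v}+1+|\eta|p\le|\eta|(1+p).
\]
Apply \eqref{eq:liou} to $Z$ and divide by $|\eta|$. This gives $\int dH(Z)\,dt\le2+c(1+p)$. By (A) we get $p^2\le c\,(c+2+c(1+p))$, so $p\le P$ for a constant $P=P(c)$.

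Choose $\varepsilon_0\le 1$ with $\varepsilon_0(c(1+P)+1)\le\nu/2$. If $G\le\varepsilon_0$, then $v$ lies in $U$ by \eqref{eq:osc}. Now \eqref{eq:liou} for $Y$ gives $\nu|\eta|\le|\A^H|+\frac\nu2|\eta|$. Hence $C_0=\max\{1,2/\nu\}$ works.
\end{proof}

\begin{prop}\label{prop:action}
If $H_0$ satisfies \eqref{eq:P}, there is $\sigma_0=\sigma_0(\varepsilon_0,C_0)>0$ such that $j\sigma(\Gamma)\le\sigma_0$ implies \eqref{eq:window}.
\end{prop}
\begin{proof}
Let $u\in\M^\Gamma(a,b,N)$ and set
\[
W=\int_0^1|\eta(s)|\int|\partial_sH_s(v)|\,dt\,ds<\infty,\qquad B=1+|a|+|b|+W .
\]
Integrating \eqref{eq:energy} gives $a-W\le\A^{H_s}(u(s))\le b+W$ and $\int_\R e\,ds\le b-a+W\le B$. It remains to estimate $W$.

Since $G^2\le je$ is integrable, there is a largest $s_*\le0$ with $G(u(s_*))\le\varepsilon_0$. On $(s_*,0]$ we have $\|\partial_su\|\le je/G\le je/\varepsilon_0$. Hence
\[
L:=\int_{s_*}^1\|\partial_su\|\,ds\le\frac{jB}{\varepsilon_0}+\sqrt{jB}\le\frac{2jB}{\varepsilon_0}.
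\]
Put $\mu=\min_t\jb{v(s_*,t)}$ and let $s\in[0,1]$. By \eqref{eq:P} at $s_*$ we have $|\eta(s)|\le L+C_0(1+B+\mu)$. On the other hand $\mu\le\jb{v(s,t)}+\int_{s_*}^s|\partial_sv|$ for every $t$. Dividing by $\jb{v(s,t)}\ge1$ and integrating in $t$ gives $\mu\int\jb{v(s,t)}^{-1}dt\le1+L$. Therefore
\[
|\eta(s)|\int\jb{v(s,t)}^{-1}dt\le L+C_0(2+B+L)\le C_1jB,\qquad C_1=\frac2{\varepsilon_0}+C_0\Big(3+\frac2{\varepsilon_0}\Big).
\]
It follows that $W\le C_1j\sigma(\Gamma)\,(1+|a|+|b|+W)$. With $\sigma_0=1/(2C_1)$ we can absorb the last term and obtain $W\le w$.
\end{proof}

\section{The gradient inequality at infinity}\label{sec:grad}

We say that $H$ satisfies the \textbf{gradient inequality up to action $\fa$} if there are $\delta,R_0>0$ such that
\begin{equation}\label{eq:L}
|\A^H(u)|\le\fa,\quad R(u)\ge R_0\quad\Longrightarrow\quad R(u)\,G(u)\ge\delta\,|\A^H(u)|^{1/2}.
\end{equation}
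It suffices to check this when $RG\le\varepsilon$, for some fixed $\varepsilon>0$. Indeed, otherwise $RG\ge\varepsilon\fa^{-1/2}|\A^H|^{1/2}$.

\begin{prop}\label{prop:L}
If $H$ satisfies \textup{(C)} and one of \textup{(G1)}, \textup{(G2)}, then \eqref{eq:L} holds for every $0<\fa<\fa_\infty(H)$.
\end{prop}

We first prove two lemmas. The first one is the source of the threshold.

\begin{lem}\label{lem:core}
Let $Y$ be a moderate Liouville field on $V$ with $dH(Y)\ge\max\{\mu,k|dH|\}$ for some $\mu,k>0$. Let $0<\fa<\min\{k^2/\ci,k\ell_0\}$. Then there is $\delta>0$ such that $RG\ge\delta|\A^H|^{1/2}$ whenever $v(S^1)\subseteq V$ and $|\A^H(u)|\le\fa$.
\end{lem}
\begin{proof}
Write $\alpha=|\A^H(u)|$ and $\varepsilon=RG\ge G$. We may assume that $\varepsilon$ is small. By \eqref{eq:liou} we have $|\eta|\int dH(Y)\,dt\le\alpha+(c+1)\varepsilon$. Together with \eqref{eq:len} this gives
\[
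|\eta|\le C(\alpha+\varepsilon),\qquad\ell(v)\le\frac\alpha k+C\varepsilon .
\]
For small $\varepsilon$ we thus have $\ell(v)<\ell_0$, and \eqref{eq:iso} yields
\[
\alpha\le\ci\,\ell(v)^2+|\eta|G\le\ci\Big(\frac\alpha k+C\varepsilon\Big)^2+C(\alpha+\varepsilon)\varepsilon\le\Big(\frac{\ci\fa}{k^2}+C\varepsilon\Big)\alpha+C\varepsilon^2 .
\]
Since $\ci\fa/k^2<1$, the first term on the right can be absorbed when $\varepsilon$ is small. Hence $\alpha\le C\varepsilon^2$.
\end{proof}

\begin{lem}\label{lem:short}
Let $H$ satisfy \textup{(C)} and one of \textup{(G1)}, \textup{(G2)}, with $\kappa>0$. For every $\fa$ there are $\varepsilon_1\in(0,1]$ and $C_2$ such that $|\A^H(u)|\le\fa$ and $RG\le\varepsilon_1$ imply $|\eta|+\ell(v)\le C_2$.
\end{lem}
\begin{proof}
If $v$ lies in $U$ and $RG\le1$, then \eqref{eq:liou} gives
\begin{equation}\label{eq:etaU}
\nu|\eta|\le|\eta|\int dH(Y)\,dt\le\fa+c+1 .
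\end{equation}

\textbf{Case (G1).} By \eqref{eq:osc},
\begin{equation}\label{eq:oscG1}
\max|H(v)|\le(1+c)RG .
\end{equation}
Since $\kappa>0$, there is $r>1/\nu$ such that $|dH|\le C\,dH(Y)$ on $\{|H|<1/r,\ \jb{x}>r\}$. After enlarging $C$, this holds on all of $\{|H|<1/r\}$, because $dH(Y)\ge\nu$. If $(1+c)\varepsilon_1<1/r$, then $v$ lies in this set. Now \eqref{eq:etaU} and \eqref{eq:len} bound $\eta$ and $\ell(v)$.

\textbf{Case (G2).} Since $\kappa>0$, there are constants $C',C''>0$ with $|dH|\le C'dH(Z)+C''$ on $M$. If $RG\le1$, then \eqref{eq:liou} for $Z$ and \eqref{eq:len} give
\[
|\eta|\,\|dH(v)\|_{L^1}\le C(1+|\eta|),\qquad\ell(v)\le C(1+|\eta|).
\]
So it is enough to bound $\eta$, and we may assume $|\eta|\ge1$. Then $\|dH(v)\|_{L^1}\le C$ and $\max\jb{v}\le R+\ell(v)\le CR$. Consequently
\[
\|dH(v)\|_{L^2}^2\le\|dH(v)\|_{L^1}\,\|dH(v)\|_{L^\infty}\le CR^2 .
\]
By \eqref{eq:osc}, $v$ lies in $U$ once $RG$ is small enough, and \eqref{eq:etaU} applies.
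\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Choose $0<k<\kappa$ with $\fa<\min\{k^2/\ci,k\ell_0\}$. For large $r$, Lemma \ref{lem:core} applies to $Y$ on $V=\{\jb{x}>r,\ |H|<1/r\}$ in case (G1), and to $Z$ on $V=\{\jb{x}>r\}$ in case (G2).

Let $|\A^H(u)|\le\fa$ and $RG\le\varepsilon_1$. In case (G1), decrease $\varepsilon_1$ so that \eqref{eq:oscG1} gives $|H(v)|<1/r$. By Lemma \ref{lem:short},
\[
\min\jb{v}\ge\|\jb{v}\|_{L^2}-\ell(v)\ge R-|\eta|-\ell(v)\ge R-C_2 .
\]
So $v$ lies in $V$ if $R\ge R_0:=r+C_2+1$, and Lemma \ref{lem:core} gives \eqref{eq:L}.
\end{proof}

\section{$L^2$ bounds}\label{sec:L2}

Where the Hamiltonian is constant in $s$, the gradient inequality controls the total variation of $\log R$ far out.

\begin{lem}\label{lem:log}
Let $H$ satisfy \eqref{eq:L}. Let $u$ solve \eqref{eq:floer} on an interval on which $H_s=H$ and $|\A^H(u)|\le\fa$. Then the total variation of $\phi=\log\max\{R(u),R_0\}$ on this interval is at most $4j\sqrt\fa/\delta$.
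\end{lem}
\begin{proof}
The function $\phi$ is locally Lipschitz. The function $\alpha(s)=\A^H(u(s))$ is non-decreasing, with $\alpha'=e$. Almost everywhere on $\{R\le R_0\}$ we have $\phi'=0$. Almost everywhere on $\{\alpha=0\}$ we have $e=0$, and hence again $\phi'=0$. At almost every other point, \eqref{eq:energy} and \eqref{eq:L} give
\[
|\phi'|\le\frac{\|\partial_su\|}R\le\frac{je}{RG}\le\frac j\delta\,\frac{\alpha'}{|\alpha|^{1/2}} .
\]
The claim follows because $\int_{-\fa}^{\fa}|\alpha|^{-1/2}d\alpha=4\sqrt\fa$.
\end{proof}

\begin{prop}\label{prop:L2}
Let $H_0$ and $H_1$ satisfy \eqref{eq:L}, and let $D=\sup|\partial_sH_s|<\infty$. Then $\sup_sR(u(s))$ and $\int_\R e\,ds$ are uniformly bounded on the set of trajectories in Theorem \ref{thm:main}\textup{(b)}.
\end{prop}
\begin{proof}
By Lemma \ref{lem:log} on the two half-lines, there is a uniform $R_2$ such that $R(u(s))\le R_2$ for some $s\in[0,1]$. Put $E_1=\int_0^1e\,ds$. On $[0,1]$ we then have $|\eta|\le R\le R_2+\sqrt{jE_1}$. By \eqref{eq:energy},
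\[
E_1\le2\fa+D\big(R_2+\sqrt{jE_1}\big).
\]
So $E_1$ is uniformly bounded, and so is $R$ on $[0,1]$. Lemma \ref{lem:log} extends the bound on $R$ to all $s$. Finally, $\int_\R e\,ds\le E_1+4\fa$.
\end{proof}

\section{$L^\infty$ bounds}\label{sec:Linf}

\begin{prop}\label{prop:Linf}
Suppose that $|dH_s|\le c\jb{x}^2$ for all $s$. Let $u$ be a Floer trajectory with $R(u(s))\le R_*$ for all $s$ and $\int_\R e\,ds\le E$. Then $\jb{v(s,t)}\le C$, where $C$ depends only on $c,j,R_*,E,\ci$ and $\ell_0$.
\end{prop}
\begin{proof}
Fix $z_0=(s_0,t_0)$ and put $\Omega=[s_0-1,s_0+1]\times S^1$. The function $\rho=\jb{v}$ is locally Lipschitz, with $|\nabla\rho|\le|dv|$. Write the Floer equation as
\[
\partial_tv=J\partial_sv+F,\qquad F=\eta X^{H_s}(v),\qquad|F|\le cR_*\rho^2 .
\]

\textbf{Step 1: Integrability.} For every $s$,
\[
\max_t\rho(s,t)\le R_*+\ell(v(s))\le R_*+j\|\partial_sv(s)\|_{L^2}+cR_*^3 .
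\]
Since $\iint|\partial_sv|^2\le jE$, it follows that
\[
\iint_\Omega\rho^4\le R_*^2\int_{s_0-1}^{s_0+1}\max_t\rho^2\,ds\le C .
\]
Hence $F$, and therefore $dv$, is bounded in $L^2(\Omega)$. So $\rho$ is bounded in $W^{1,2}(\Omega)\subset L^8(\Omega)$, and $\|F\|_{L^4(\Omega)}\le C$.

\textbf{Step 2: Decay of the Dirichlet integral.} We have
\[
\omega(\partial_sv,\partial_tv)\ge j^{-1}|\partial_sv|^2-|\partial_sv||F|\ge\tfrac1{2j}|\partial_sv|^2-\tfrac j2|F|^2 .
\]
Thus $|dv|^2\le C'\omega(\partial_sv,\partial_tv)+C''|F|^2$, with $C',C''>0$ depending only on $j$.

For $r\le\frac14$ let $D_r$ be the disc of radius $r$ about $z_0$. Put $m(r)=\iint_{D_r}|dv|^2$, and let $l(r)$ be the length of $v|_{\partial D_r}$. The Cauchy--Schwarz inequality gives $l(r)^2\le2\pi r\,m'(r)$ and $\iint_{D_r}|F|^2\le Cr$.

If $l(r)<\ell_0$, then Stokes' theorem and \eqref{eq:iso} give $m(r)\le C'\ci\,l(r)^2+Cr$. If $l(r)\ge\ell_0$, then Step 1 gives $m(r)\le C\le C\ell_0^{-2}l(r)^2$. So there is a uniform $\theta\in(0,\frac12]$ with
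\[
\theta\,m(r)\le r\,m'(r)+r\qquad\text{for }0<r\le\tfrac14 .
\]
This says that $(r^{-\theta}m)'\ge-r^{-\theta}$. Integrating from $r$ to $\frac14$ yields $m(r)\le Cr^\theta$.

\textbf{Step 3: The pointwise bound.} For $k\ge2$ let $\rho_k$ be the mean of $\rho$ over $D_{2^{-k}}$. By Poincar\'e's inequality,
\[
|\rho_{k+1}-\rho_k|\le C\,m(2^{-k})^{1/2}\le C\,2^{-k\theta/2}.
\]
Since $\rho_2\le CR_*$ and $\rho_k\to\rho(z_0)$, we conclude that $\rho(z_0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:L}, $H_0$ and $H_1$ satisfy \eqref{eq:L}. Closed bounded subsets of $M$ are compact, so (b) follows from Propositions \ref{prop:L2} and \ref{prop:Linf}.

A critical point with $0<|\A^{H_i}|\le\fa$ has $G=0$, so $R<R_0$ by \eqref{eq:L}. It is a stationary trajectory of the constant homotopy $(H_i,\JJ)$, and Proposition \ref{prop:Linf} gives (a).

In (c) the action is monotone, so it stays in $[-\fa,\fa]$. The value $R(u_-)$ is bounded by (a) and the compactness of $N$. Hence (b) applies.
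\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Lemma \ref{lem:P} and Proposition \ref{prop:action} give \eqref{eq:window}. Choose $\fa$ strictly between $\max\{|a|,|b|\}+w$ and $\min_i\fa_\infty(H_i)$. Then $R(u_-)$ is bounded as in the previous proof, and Theorem \ref{thm:main}(b) applies.
\end{proof}

In these two proofs, (C), (G1), (G2), (A) and the threshold were used only to obtain \eqref{eq:P} and \eqref{eq:L}.

\section{Admissible and quadratic Hamiltonians}\label{sec:lin}

\subsection{Admissible Hamiltonians}
\begin{proof}[Proof of Corollary \ref{cor:adm}]
If (H1) holds and $|\nabla H|=o(|x|^2)$, then (G2) holds with $Z=X^\dagger$, and $\kappa=\infty$. If $|\nabla H|=O(|x|)$, then (A) holds as well. These properties persist under compactly supported changes of $H$. So the bounds on the moduli spaces follow from Theorems \ref{thm:main} and \ref{thm:homotopy}.

It remains to prove that (PO) is uniform. For small $\tau>0$, the moderate Liouville field $Y'=(1-\tau)Y+\tau X^\dagger$ satisfies $dH(Y')\ge2\mu\jb{x}^2$ on $U$, for some $\mu>0$. If $\|h\|_{C^1}\le1$ is small enough, then $(H+h)^{-1}(0)\subseteq U$ and $d(H+h)(Y')\ge\mu\jb{x}^2$ on $U$. The function
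\[
k(r)=\inf_{\jb{x}\ge r}\frac{\mu\jb{x}^2}{|dH|+1}
\]
is positive and non-decreasing, tends to infinity, and does not depend on $h$.

Let $(v,\eta)$ be a critical point with $0<|\A^{H+h}|\le m$, and put $r=\min\jb{v}$. By \eqref{eq:id} and \eqref{eq:iso},
\[
k(r)\,\ell(v)\le|\A^{H+h}(v,\eta)|\le\frac{\ell(v)^2}{4\pi}.
\]
Hence $4\pi k(r)^2\le m$ and $\ell(v)\le m/k(1)$. So $v$ lies in a ball that depends on $m$ but not on $h$.
\end{proof}

\subsection{Quadratic Hamiltonians}\label{ssec:quad}
Write $X^Q(x)=Bx$, so that $Q(x)=\frac12\omega(x,Bx)$ and $\omega(Bx,y)=-\omega(x,By)$. Non-resonance means that $Q$ is definite on $V_T=\ker(e^{TB}-I)$ for every $T>0$.

Suppose that the eigenvalues of $B$ are simple and non-zero, and that no two of them have a rational ratio other than $\pm1$. Then each $V_T$ is either zero or a symplectic plane on which $B$ is elliptic, so $Q$ is non-resonant. This excludes only a countable union of proper algebraic subsets.

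Every sum of a positive definite and a hyperbolic form is non-resonant, with no restriction on the Jordan blocks; this includes the hyperboloids of \cite{FMW}. So is $|z_1|^2-\beta|z_2|^2$ for irrational $\beta>0$. This form violates (H1), because large circles in the $z_2$-plane are orbits of negative symplectic area.

\begin{lem}\label{lem:ss}
If $Q$ is non-resonant, then $B$ is invertible and its imaginary eigenvalues are semisimple.
\end{lem}
\begin{proof}
A vector in $\ker B$ is a stationary point on the cone $Q^{-1}(0)$, so $B$ is invertible. Suppose that $Bx=i\mu x$ with $\mu\in\R\setminus\{0\}$ and $x=(B-i\mu)y\ne0$. Then $\omega(x,\bar x)=-\omega(y,(B+i\mu)\bar x)=0$. Writing $x=x_1+ix_2$, we get $\omega(x_1,x_2)=0$. Since $Bx_1=-\mu x_2$, it follows that $Q(x_1)=0$. But $x_1\ne0$ is periodic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
Let $H=Q-1+h$ satisfy (C). It also satisfies (G1). By the remark at the end of Section \ref{sec:Linf}, it suffices to prove \eqref{eq:L} for every $\fa$, and \eqref{eq:P}.

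\textbf{Step 1: The gradient inequality.} Let $|\A^H(u)|\le\fa$ and let $RG\le1$ be small. By \eqref{eq:oscG1} and \eqref{eq:etaU}, $v$ lies in $U$ and $|\eta|\le T:=(\fa+c+1)/\nu$. Since $|\partial_t\jb{v}|\le|\xi|+cT\jb{v}$, Gronwall's inequality gives $\max\jb{v}\le e^{cT}(\min\jb{v}+1)$. So for large $R$ the whole loop is far from the origin. It then misses $\supp h$, and $\xi=\partial_tv-\eta Bv$.

We claim that $|\eta|\,\|B\|\le\frac12$ if $R$ is large enough. Otherwise there is a sequence of such pairs $(v_k,\eta_k)$ with $R\to\infty$ and $\eta_k\to\eta\ne0$. The loops $v_k/\|v_k\|_{L^\infty}$ are bounded in $W^{1,2}$. A subsequence converges uniformly to a non-zero periodic solution of $\partial_ty=\eta By$. Since $|Q(v_k)-1|<\nu$, we have $Q(y)=0$. This contradicts non-resonance.

Let $\bar v=\int v\,dt$. Then $\eta B\bar v=-\int\xi\,dt$, so $|\eta B\bar v|\le G$. Hence
\[
\|\partial_tv\|_{L^2}\le2G+|\eta|\,\|B\|\,\|v-\bar v\|_{L^2}\le2G+\tfrac12\|\partial_tv\|_{L^2},
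\]
and $\ell(v)\le4G$. For large $R$ we thus have $|\bar v|\ge1$, which gives $|\eta|\le\|B^{-1}\|G$. Therefore
\[
|\A^H(u)|\le\frac{\ell(v)^2}{4\pi}+|\eta|G\le CG^2\le C(RG)^2 .
\]

\textbf{Step 2: The period inequality.} Let $G\le1$. We may assume $|\eta|\ge1$. Split $v=v^{\rm hyp}+v^{\rm ell}$ according to the hyperbolic and the imaginary spectrum of $B$. We have
\[
\partial_tv=\eta Bv+\eta X^h(v)+\xi .
\]
The component $v^{\rm hyp}$ is bounded on $\R$, so it is given by the Green's function of the hyperbolic part. For some $\mu>0$ this yields
\[
|v^{\rm hyp}(t)|\le C\int_\R e^{-\mu|\eta||t-t'|}\big(|\eta|\,\|dh\|_{L^\infty}+|\xi(t')|\big)\,dt'\le C .
\]
By Lemma \ref{lem:ss}, $e^{tB}$ preserves a Euclidean norm $|\cdot|_*$ on the elliptic subspace. Choose $r_0$ such that $|v^{\rm ell}|_*>r_0$ implies $v\notin\supp h$. Then the derivative of $\max\{|v^{\rm ell}|_*,r_0\}$ is bounded by $C|\xi|$. Altogether,
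\[
\max\jb{v}\le C\min\jb{v}.
\]

If $v$ misses $\supp h$, apply \eqref{eq:id} to the Liouville field $x/2$. It gives $\A^H(u)=\frac12\int\omega(v,\xi)\,dt+\eta$, so $|\eta|\le|\A^H(u)|+C\min\jb{v}$.

If $v$ meets $\supp h$, then $\max\jb{v}\le C$. For small $G$ the loop lies in $U$ by \eqref{eq:osc}, and \eqref{eq:liou} gives $\nu|\eta|\le|\A^H(u)|+G(C+|\eta|)$. Taking $G\le\nu/2$ proves \eqref{eq:P}.

\textbf{Step 3: The converse.} Let $V_T$ contain a non-zero null vector of $Q$. By semisimplicity, $V_T$ is a $B$-invariant symplectic subspace. As $B$ is invertible, $Q$ is non-degenerate on $V_T$, and hence indefinite. So $V_T\cap Q^{-1}(1)$ is unbounded. Each of its points $x$ gives a critical point $(e^{tTB}x,T)$ of action $T$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
Let $0<\varepsilon\le\min\{\frac14,\fa-1\}$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[0,2]$. On $\mathbb C^2\ni(z,w)$ define
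\[
H=\pi|z|^2-1-\varepsilon\,\chi(\pi|z|^2)\,\psi(w),\qquad\psi(w)=\frac{2\operatorname{Re}w}{1+|w|^2},\qquad\phi=1+\varepsilon\psi .
\]
We have $|\psi|\le1$, $|D^k\psi|\le C\jb{w}^{-k-1}$ for $k\le3$, and
\[
\nabla\psi=\frac{2(1-w^2)}{(1+|w|^2)^2}.
\]

\textbf{Step 1: The hypotheses.} Conditions (H2) and (G1) follow from the decay of $\psi$. On $U=\{|H|<\frac14\}$ we have $\frac12<\pi|z|^2<\frac32$ and $H=\pi|z|^2-\phi(w)$. Since $|w||\nabla\psi|\le1$, the field $Y=x/2$ satisfies $dH(Y)\ge\frac14$ on $U$. This is (H3). As $x\to\infty$ and $H\to0$, we have $dH(Y)\to1$ and $|dH|\to2\sqrt\pi$. Hence $4\pi\kappa^2=1$.

For (PO) we use Yorke's argument \cite{Yo}. A critical point with $0<|\A^H|\le m$ has $|\eta|\le4m$. Its $w$-component solves $\partial_tw=-\eta X^\phi(w)$, so it has bounded length. If it is far from the origin, it is non-constant and $|\eta||D^2\phi|\le1$ along it. Then $\|\partial_t^2w\|_{L^2}\le\|\partial_tw\|_{L^2}$, which contradicts Wirtinger's inequality.

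\textbf{Step 2: Reduction to an ODE.} The gradient lines of $\phi$ are reparametrized orbits of $\dot w=1-w^2$. For $\beta\in(0,\frac\pi2)$, the orbit $\tau\mapsto\tanh(\tau+i\beta)$ runs from $-1$ to $1$ and passes through $i\tan\beta$. Let $\gamma:\R\to\mathbb C$ be the solution of $\gamma'=\nabla\phi(\gamma)$ with $\gamma(0)=i\tan\beta$. Then $\gamma(\pm\infty)=\pm1$.

For $v=(r(s)e^{2\pi it},w(s))$ with $\pi r^2\le2$, the Floer equations read
\[
r'=2\pi(1-\eta)r,\qquad w'=\eta\nabla\phi(w),\qquad\eta'=\phi(w)-\pi r^2 .
\]
They are solved by $\pi r^2=e^y$, $\eta=1-y'/4\pi$ and $w=\gamma(s-y/4\pi)$, provided that
\begin{equation}\label{eq:ode}
y''=4\pi\Big(e^y-\phi\big(\gamma(s-y/4\pi)\big)\Big).
\end{equation}

\textbf{Step 3: Connecting trajectories.} Put $y_\pm=\log(1\pm\varepsilon)$. The right-hand side of \eqref{eq:ode} is positive for $y>y_+$ and negative for $y<y_-$. Truncate it outside $[y_--1,y_++1]$. Schauder's theorem then gives a solution on $[-k,k]$ with zero boundary values, and by the maximum principle it takes values in $[y_-,y_+]$. Its first two derivatives are bounded uniformly in $k\geq1$. A subsequence converges to a solution $y:\R\to[y_-,y_+]$ of \eqref{eq:ode}.

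Any limit of translates $y(\cdot+s_k)$ with $s_k\to\pm\infty$ is a bounded solution of $y''=4\pi(e^y-e^{y_\pm})$. For such a solution, $(y-y_\pm)^2$ is bounded and convex on $\R$, so the solution is the constant $y_\pm$. Hence $y\to y_\pm$ and $y'\to0$ as $s\to\pm\infty$.

We have found a Floer trajectory from $u_-$ to $u_+$, where
\[
u_\pm=\Big(\big(\sqrt{(1\pm\varepsilon)/\pi}\;e^{2\pi it},\ \pm1\big),\ 1\Big),\qquad\A^H(u_\pm)=1\pm\varepsilon .
\]
The function $s-y/4\pi$ has a zero, so the $w$-component passes through $i\tan\beta$. The end points do not depend on $\beta$, and we let $\beta\to\frac\pi2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)}]
On $\mathbb C\times\R^2\ni(z,q,p)$ put $y=\pi|z|^2$, $f(y)=\sqrt{1+3y}-2$ and
\[
H=y-1+q^2f(y)+p^2 .
\]
Since $|z|f'(y)$ is bounded and $|f(y)|\le C(1+|z|)$, we have $|\nabla H|=O(|x|^2)$. The linear Liouville field $Z=\frac12z-\frac14q\,\partial_q+\frac54p\,\partial_p$ satisfies
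\[
dH(Z)=y+q^2\Big(1-\frac1{2\sqrt{1+3y}}\Big)+\tfrac52p^2\ge\tfrac12|x|^2 .
\]
This gives (H1). It also gives (H3), because $H(0)=-1$.

On $\{y=1,\ p=0\}$ we have $H=\partial_qH=\partial_pH=0$. So for every $q\in\R$ the circle $\{y=1\}\times\{(q,0)\}$ is a closed characteristic of action $1$.
\end{proof}

\appendix
\section{Defining Hamiltonians for a hypersurface}

The growth conditions on $H$ can be met by a suitable choice of the defining function. No bound on the curvature of the hypersurface is needed.

\begin{prop}
Let $\Sigma=F^{-1}(0)$ for a smooth function $F:M\to\R$. Let $Y$ be a moderate Liouville field on $M$ with $|\nabla Y|\le L$ and $dF(Y)>0$ on $\Sigma$. Suppose that
\[
\kappa_\Sigma:=\liminf_{\Sigma\ni x\to\infty}\frac{dF(Y)}{|dF|}>0 .
\]
Then $\Sigma=H^{-1}(0)$ for a Hamiltonian $H$ that satisfies \textup{(C)}, \textup{(G1)} and \textup{(A)}, with $\kappa\ge\kappa_\Sigma$.
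\end{prop}
\begin{proof}
The flow $\varphi^\tau$ of $Y$ is complete, and $|d\varphi^\tau|\le e^{L|\tau|}$. Each flow line meets $\Sigma$ at most once, since it can cross only from $\{F<0\}$ to $\{F>0\}$. Hence $(\tau,x)\mapsto\varphi^\tau(x)$ embeds $\R\times\Sigma$ as an open subset of $M$, and the image of $[-1,1]\times\Sigma$ is closed.

Regard $\tau$ as a function on this open set. It has the same sign as $F$, and $d\tau(Y)=1$. On $\Sigma$ we have $d\tau=dF/dF(Y)$. Therefore
\begin{equation}\label{eq:dtau}
|d\tau|(\varphi^\tau(x))\le e^{L|\tau|}\,\frac{|dF|}{dF(Y)}(x)\qquad\text{for }x\in\Sigma .
\end{equation}

Let $f$ be smooth, odd and non-decreasing, equal to the identity on $[-\frac12,\frac12]$ and constant on $[1,\infty)$. Put $H=f(\tau)$, and extend it by $f(1)\operatorname{sign}F$ to the rest of $M$. Then $dH(Y)=1$ on $\{|H|<\frac12\}$, which gives (C). Moreover $dH(Y)\ge0$ everywhere, and $dH$ is bounded by \eqref{eq:dtau}. This gives (G1) and (A). Letting $\tau\to0$ and $x\to\infty$ in \eqref{eq:dtau} shows that $\kappa\ge\kappa_\Sigma$.
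\end{proof}

For example, let $k,l\ge1$ be integers, split $q=(q',q'')$ and $p=(p',p'')$, and take
\[
F=\tfrac12|p|^2+|q'|^{2k}-|q''|^{2l}-1,\qquad Y=\tfrac12(q'\partial_{q'}+p'\partial_{p'})-q''\partial_{q''}+2p''\partial_{p''} .
\]
Then $dF(Y)\ge\frac12|p|^2+|q'|^{2k}+|q''|^{2l}$, so $\kappa_\Sigma=\infty$. Theorems \ref{thm:main} and \ref{thm:homotopy} thus apply to these anharmonic hyperboloids in every action window.

\end{document}
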